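\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\wk}{\mathrm{wk}}
\newcommand{\tsp}{\textsc{Directed Subset TSP}}
\newcommand{\sd}{\textsc{Syndrome Decoding}}

\title{A faster algorithm and a matching conditional lower bound for Directed Subset Traveling Salesman Problem on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many problems on planar graphs can be solved in time exponential only in the square root of the parameter, often with an extra logarithmic factor in the exponent. We study this factor for \tsp{}, which asks for a minimum-weight closed walk through $k$ given terminals. We solve the problem on edge-weighted directed planar graphs in time $2^{\Oh(\sqrt{k\log k})}n^{\Oh(1)}$, improving the bound $2^{\Oh(\sqrt{k}\log k)}n^{\Oh(1)}$ of Marx, Pilipczuk, and Pilipczuk. The algorithm extends to all surfaces. We also prove that the new exponent is optimal, unless syndrome decoding of binary linear codes of length $N$ is possible in time $2^{o(N)}$.
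\end{abstract}

\section{Introduction}

Planar graphs have small separators. For this reason, many problems that seem to need exponential time in general can be solved on planar graphs in time exponential in the square root of the number of vertices. For a number of parameterized problems the same is true with the parameter in place of the number of vertices, and bidimensionality~\cite{DFHT} explains several such cases. The first algorithm of this kind for a given problem often has an extra logarithmic factor in the exponent, which pays for describing how a solution meets a separator. Sometimes this factor is an artifact: it has been removed for \textsc{TSP} both in planar graphs~\cite{DPBF} and in Euclidean space~\cite{BBKK}.

Less is known when the parameter is the number of terminals. In \tsp{} we are given a directed graph $G$ with nonnegative integer weights and a set $T$ of $k$ terminals, and we look for a minimum-weight closed walk visiting all terminals. We write $n$ for the size of the input. The Bellman--Held--Karp algorithm solves the problem in time $2^kn^{\Oh(1)}$. Klein and Marx~\cite{KM} obtained time $2^{\Oh(\sqrt{k}\log k)}n^{\Oh(1)}$ for undirected planar graphs with polynomially bounded weights. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} reached the same bound for directed planar graphs with arbitrary weights. To our knowledge it has not been improved since, even in the undirected case. Both algorithms describe a separator by about $\sqrt{k}$ items of $\Oh(\log k)$ bits each, and it is natural to ask whether time $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$ is possible.

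\paragraph*{Our contribution.}
We show that half of the logarithm can be removed, and we give evidence that the other half cannot.

\begin{theorem}\label{thm:alg}
Given an edge-weighted directed graph with $k$ terminals, embedded in a surface of Euler genus $g$, \tsp{} can be solved deterministically in time $2^{\Oh(\sqrt{(g+1)k\log k})}n^{\Oh(1)}$. In particular, on planar graphs it can be solved in time $2^{\Oh(\sqrt{k\log k})}n^{\Oh(1)}$.
\end{theorem}

Optimality of such bounds used to be certified by the Exponential-Time Hypothesis (ETH). Recent manuscripts~\cite{Cla,Ope} report that ETH is false (see~\cite{ALSX} for an account), so we use a harder benchmark. In \sd{}~\cite{BMT} we are given $\mathbf{H}\in\mathbb{F}_2^{m\times N}$, $\mathbf{y}\in\mathbb{F}_2^m$, and an integer $w$. We ask whether $\mathbf{Hx}=\mathbf{y}$ has a solution with at most $w$ ones. The problem includes \textsc{Max Cut} on graphs with $N$ edges, so ETH would rule out time $2^{o(N)}$ for it. We know of no algorithm this fast, even for random codes (see e.g.~\cite{BJMM}). The new satisfiability algorithms concern constraints of bounded width, whereas $\mathbf{H}$ may be dense.

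\begin{theorem}\label{thm:lb}
There is a polynomial-time reduction from \sd{} with $N$ columns to \tsp{} on planar graphs with $k=\Oh(N^2/\log N)$ terminals and polynomially bounded weights. Hence, if planar \tsp{} can be solved in time $2^{o(\sqrt{k\log k})}n^{\Oh(1)}$, then \sd{} can be solved in time $2^{o(N)}$ times a polynomial in the input size.
\end{theorem}

In particular, time $2^{\Oh(\sqrt k)}n^{\Oh(1)}$ would give decoding in time $2^{\Oh(N/\sqrt{\log N})}$. The reduction relies on one-way arcs, and we leave open whether the exponent $\Oh(\sqrt{k})$ is achievable in undirected planar graphs. The constant in the exponent of Theorem~\ref{thm:alg} is very large, and we do not try to optimize it.

As in~\cite{KM,MPP}, our algorithm runs dynamic programming over a precomputed family of states. From~\cite{MPP} we also take the idea of drawing all shortest paths in separate lanes and uncrossing the tour into a cactus-like curve; Section~\ref{sec:drawing} is a variant of that argument, valid on every surface. Connectivity is handled by the rank-based approach~\cite{BCKN}, as in~\cite{BBKK}. Voronoi separators in planar graphs were introduced in~\cite{MP} and combined with random sampling, in the tradition of Clarkson and Shor~\cite{CS}, in~\cite{PLW}. Our main new tool is a sampling distribution, obtained from a fixed-point argument, under which one short description serves about $\log k$ parts of the tour at once. The lower bound groups variables into blocks of logarithmic size, as in~\cite{LMS}.

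Section~\ref{sec:overview} is an overview of the algorithm. Section~\ref{sec:prelims} contains preliminaries, and Section~\ref{sec:vor} proves the results we need on Voronoi diagrams. Theorems~\ref{thm:alg} and~\ref{thm:lb} are proved in Sections~\ref{sec:alg} and~\ref{sec:lb}.

\section{An overview of the algorithm}\label{sec:overview}

In this section we assume that $G$ is planar. We call the part of a tour between two consecutive terminals a \emph{leg}.

\subsection{Restricted dynamic programming}
Suppose the terminals are processed in some order. On a prefix $A$ of this order, the tour induces a family of paths, with first terminals $I$ and last terminals $O$. Thanks to the rank-based approach, it is enough to store $2^{\Oh(|I|)}$ such families for the state $(A,I,O)$. So our task is to list few states, each with small $I$, that include the states of all prefixes of some order for some optimum tour.

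\subsection{Enumerating candidate states}
Fix a parameter $r$. We divide the plane into about $k/r$ regions with about $r$ terminals each, so that a typical region has a constant number of neighbors and a description of $\Oh(\log k)$ bits. The regions depend on the unknown tour, and they are chosen so that almost every leg stays within a constant number of them. A separator then consists of $\Oh(\sqrt{k/r})$ regions. We guess these regions and the nearby ones, and we spend $\Oh(1)$ further bits on each terminal inside them. The total number of bits is
\[
\Oh\big(\sqrt{k/r}\cdot\log k+\sqrt{k/r}\cdot r\big),
\]
which is $\Oh(\sqrt{k\log k})$ for $r=\log k$.

\subsection{The main obstacle}
The natural choice of regions is the Voronoi diagram of a random $1/r$ fraction of the legs. An average leg then meets a constant number of regions, but this is not enough. About $r$ legs pass through a region, and every one of them that ends far away costs another $\log k$ bits.

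We fix this in two steps. First, we raise the sampling probability wherever the expected number of neighboring regions is large. Brouwer's theorem provides an equilibrium, and Euler's formula shows that the expected size of the sample at most doubles. Second, we pass from a statement about each leg to a statement about all legs through a region, by comparing two independent samples. Randomness and the fixed point appear only in the analysis.

\section{Preliminaries}\label{sec:prelims}

We write $[a]=\{1,\ldots,a\}$ and $S+v=S\cup\{v\}$. For a function $p$ on vertices, $p(U)=\sum_{v\in U}p_v$. Logarithms are binary, and all hidden constants are absolute. An edge \emph{leaves} a set if it has exactly one end in it.

A simple graph with $\nu$ vertices and Euler genus at most $g$ has at most $3\nu+3g$ edges. It has treewidth $\Oh(\sqrt{(g+1)\nu})$~\cite{DMW}, so deleting that many vertices leaves components with at most $\nu/2$ vertices. We use Harris' inequality~\cite{Har}: for independent random bits, an increasing event and a decreasing event hold together with probability at most the product of their probabilities. We also need the following special case of the rank-based approach.

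\begin{theorem}[\cite{BCKN}]\label{thm:rank}
Let $\mathcal{M}$ be a weighted family of perfect matchings of the complete graph on a set $U$. In time $|\mathcal{M}|2^{\Oh(|U|)}$, times a polynomial in the bit length of the weights, one can find a subfamily of size at most $2^{|U|}$ that preserves, for every perfect matching $M'$ on $U$, the minimum weight of a member $M$ such that $M\cup M'$ is connected.
\end{theorem}

The planar case of the next lemma is due to Djidjev and Vrt'o~\cite{DV}.

\begin{lemma}\label{lem:layout}
The vertices of a loopless multigraph of Euler genus at most $g$ can be ordered so that every prefix is left by $\Oh\big(\sqrt{(g+1)\sum_u\deg(u)^2}\big)$ edges.
\end{lemma}
\begin{proof}
We may ignore isolated vertices. Replace each vertex of degree $d$ by a $d\times d$ grid, attaching its edges to distinct vertices of the top row in their cyclic order. The new graph has maximum degree at most $4$, Euler genus at most $g$, and $\nu=\sum_u\deg(u)^2$ vertices. Delete a separator, order the components recursively one after another, and put the separator last. The separator sizes form a geometric series, so each prefix $Y$ is left by $\Oh(\sqrt{(g+1)\nu})$ edges.

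Call an original vertex \emph{inside} if at least half of its top row lies in $Y$. As $Y$ grows, the vertices become inside one by one, and this is our order. Suppose $Y$ contains $a$ vertices of the top row of a $d\times d$ grid. Then at least $\min(a,d-a)$ edges of this grid leave $Y$. Indeed, either every row contains such an edge, or some row lies on one side, and then every column whose top vertex is on the other side contains one. Now an original edge leaving the inside set either leaves $Y$, or is attached to a vertex on the minority side of its top row. Hence the number of these edges is at most the number of edges leaving $Y$.
\end{proof}

\section{Voronoi diagrams}\label{sec:vor}

Throughout this section, $\Gamma=(V,E)$ is a connected undirected graph of maximum degree at most $4$ and Euler genus at most $g$, and $T\subseteq V$ is a set of $k\geq2$ terminals. We fix a spanning tree of $\Gamma$ with a root $\rho$. The \emph{ray} of a vertex is the tree path from it to $\rho$.

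An \emph{atom partition} is a partition of $V$ into paths of $\Gamma$, called \emph{atoms}, each with a fixed direction. It is \emph{over} a family of paths $\Kk$ if every atom with more than one vertex belongs to $\Kk$. A \emph{route system} is a family of paths, called \emph{routes}, such that
\begin{itemize}
\item every route has both ends in $T$ and is a concatenation of at most $7$ subpaths of atoms, traversed in either direction; and
\item every vertex lies on at most two routes.
\end{itemize}

\subsection{Regions}

Fix an atom partition. We define the \emph{list} of a vertex $x$ as follows. Go along the ray of $x$. At each vertex $x'$ whose atom has not been listed yet, write down $x'$, then the later vertices of its atom in order, and then the earlier vertices of its atom in reverse order. The list starts with $x$ and contains $\rho$.

A \emph{site set} is a set $S\subseteq V$ containing $\rho$. The \emph{owner} $o_S(x)$ is the first element of $S$ in the list of $x$. The \emph{region} $R_S(u)$ of a site $u\in S$ is the set of vertices it owns. For $X\subseteq S$, let $R_S(X)$ be the union of the regions of $X$, and put $T_S(X)=T\cap R_S(X)$.

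For any two distinct vertices $u,v$, write $u\sim_Sv$ if their regions with respect to $S\cup\{u,v\}$ are joined by an edge. The \emph{Delaunay graph} $\Del(S)$ is this relation restricted to $S$, and $\deg_S$ denotes the degree in $\Del(S)$.

\begin{lemma}\label{lem:basic}
Let $S$ be a site set.
\begin{enumerate}[(a)]
\item Let $S'\subseteq S$ be a site set. If $o_S(x)\in S'$, then $o_{S'}(x)=o_S(x)$. If $u\sim_Sv$, then $u\sim_{S'}v$.
\item Every region is connected and contains its site. Hence $\Del(S)$ is a minor of $\Gamma$.
\item If $v\notin S$ and $o_{S+v}(x)=v$, then $o_S(x)\sim_Sv$.
\item If $uv$ is an edge of $\Del(S)$, then $v$ has a neighbor $z$ in $\Gamma$ such that either $o_S(z)=u$, or $z\notin S$ and $u\sim_Sz$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lists do not depend on $S$, which gives~(a).

For~(b), follow the ray of $x$ to the first vertex whose atom contains a site, and then follow this atom to $o_S(x)$. Call this the \emph{access path} of $x$. All its vertices are owned by $o_S(x)$, and none of them comes after $o_S(x)$ in the list of $x$.

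For~(c), let $u=o_S(x)$. By~(a), every vertex of $R_S(u)$ is owned in $S+v$ by $u$ or by $v$. Both cases occur, namely at $u$ and at $x$, and $R_S(u)$ is connected.

For~(d), take an edge $xy$ with $x\in R_S(v)$ and $y\in R_S(u)$. If $x=v$, put $z=y$. Otherwise let $z$ be the predecessor of $v$ on the access path of $x$. Then $z\notin S$ and $o_{S+z}(x)=z$. The owner of $y$ in $S+z$ is $u$ or $z$. In the first case $u\sim_Sz$ by definition, and in the second case by~(c).
\end{proof}

\subsection{Enumerating unions of regions}

The algorithm knows neither the atoms nor the sites. Still, it can list all terminal sets that are cut off by few Delaunay edges.

\begin{lemma}\label{lem:enum}
Given $\Gamma$, $T$, the tree, a family $\Kk$ of $k^{\Oh(1)}$ paths, and $m\geq1$, one can compute in time $k^{\Oh(m)}|V|^{\Oh(1)}$ a family $\Ff_m$ of $k^{\Oh(m)}$ subsets of $T$ with the following property. For every atom partition over $\Kk$, every site set $S$, and every $X\subseteq S$ left by at most $m$ edges of $\Del(S)$, we have $T_S(X)\in\Ff_m$.
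\end{lemma}
\begin{proof}
Color $R_S(X)$ black and all other vertices white. Let $\Aa$ consist of the atom of $\rho$ and the atoms containing an end of a Delaunay edge that leaves $X$. Then $|\Aa|\leq2m+1$.

Suppose a vertex $y$ and its parent $y'$ have different colors. Their owners differ, so the atom of $y$ contains a site, and therefore it contains $o_S(y)$. Since the Delaunay edge $o_S(y)o_S(y')$ leaves $X$, this atom is in $\Aa$. It follows that each terminal has the color of the first vertex of its ray that lies on an atom of $\Aa$. Moreover, each atom of $\Aa$ is divided into subpaths owned by its consecutive sites. So the color changes at most $m$ times in total along these atoms.

We now guess the colors of the terminals. First guess the atoms of $\Aa$ with more than one vertex; there are $k^{\Oh(m)}$ options. Let $F$ be their union. At most $k$ vertices of $F$ are the first vertex of $F$ on the ray of a terminal. Listed atom by atom, their colors form a string of length at most $k$ with $\Oh(m)$ changes, and we guess this string.

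For $y\notin F$, let $T_y$ be the set of terminals whose ray reaches $y$ without meeting $F$. These sets form a laminar family, so there are at most $2k$ distinct ones, and we can compute them. Guess the set $T_y$ and the color of $y$ for each single-vertex atom $y\in\Aa$, in order of decreasing depth. A terminal has the color of the first guessed set that contains it. If there is no such set, it has the color of the first vertex of $F$ on its ray. In total there are $k^{\Oh(m)}$ guesses.
\end{proof}

\subsection{Choosing the sites}

For the rest of the section, fix an atom partition, a route system, and a number $r$ with $1\leq r\leq k$ and $g\leq k/r$. For $p\in[0,1]^V$ with $p_\rho=1$, let $S_p$ be the random site set that contains each $v$ independently with probability $p_v$. Put
\[
\pi(u,v)=\Pr[u\sim_{S_p}v],\qquad f_v=\sum_{u\neq v}p_u\,\pi(u,v).
\]
The event $u\sim_{S_p}v$ does not depend on whether $u$ and $v$ are in $S_p$. Thus $f_v$ is the expected number of sites $u\in S_p$ with $u\sim_{S_p}v$.

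\begin{lemma}\label{lem:fixed}
There is $p\in[0,1]^V$ such that $p_\rho=1$, $p_t\geq1/r$ for all $t\in T$, $p(V)\leq4k/r$, and $f_v\leq100$ for all $v\in V$.
\end{lemma}
\begin{proof}
Put $b_\rho=1$, $b_t=1/r$ for $t\in T\setminus\{\rho\}$, and $b_v=0$ otherwise. Then $g\leq k/r\leq b(V)\leq2k/r$. Each $f_v$ is a polynomial in $p$, so the map
\[
p_v\mapsto\min\big(1,\max(b_v,\;p_v+f_v-24)\big)
\]
is a continuous map of the box $\prod_v[b_v,1]$ to itself. By Brouwer's theorem it has a fixed point $p$. At this point, $p_v>b_v$ implies $f_v\geq24$, and $p_v<1$ implies $f_v\leq24$.

By Lemma~\ref{lem:basic}(b),
\[
\sum_vp_vf_v=2\,\Ex|E(\Del(S_p))|\leq6p(V)+6g\leq12p(V).
\]
So the vertices with $p_v>b_v$ carry at most half of $p(V)$. This gives $p(V)\leq2b(V)\leq4k/r$.

It remains to bound $f_v$ when $p_v=1$. We apply Lemma~\ref{lem:basic}(d), noting that $z\notin S_p$ is possible only if $p_z<1$. Each of the at most four neighbors $z$ of $v$ accounts for at most $1+24$ sites in expectation. Hence $f_v\leq100$.
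\end{proof}

Fix this $p$. A \emph{strand} is a subpath of a route whose inner vertices have total $p$-value at most $1/48$. For a site set $S$ and $u\in S$, let $M(u)$ consist of $u$ and all $w\in S$ such that some strand meets both $R_S(u)$ and $R_S(w)$. Define
\[
\kappa(w)=1+\deg_S(w)+\lceil p(R_S(w))\rceil,\qquad
c(u)=\sum_{w\in M(u)}\kappa(w),\qquad
d(u)=c(u)+\sum_{uw\in E(\Del(S))}\big(c(u)+c(w)\big).
\]
Informally, $c(u)$ is the price of putting $u$ into a separator.

\begin{lemma}\label{lem:sites}
There is a site set $S$ with $\sum_{u\in S}d(u)^2=\Oh(k/r)$.
\end{lemma}
\begin{proof}
Let $q=12$. Let $S$ and $S'$ be independent, each being the union of $q$ independent copies of $S_p$. We show that $S$ satisfies the bound in expectation.

Consider a set $Z\subseteq V$ and $j\leq q$ pairs $a_ib_i$ of distinct vertices, where pairs may repeat. Then
\begin{equation}\label{eq:harris}
\Pr\big[Z\subseteq S\cup S'\text{ and }a_i\sim_Sb_i\text{ for all }i\in[j]\big]\leq\prod_{z\in Z}2qp_z\cdot\prod_{i\in[j]}\pi(a_i,b_i),
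\end{equation}
and the same holds with $\sim_{S'}$. Indeed, the first event is increasing and the second is decreasing by Lemma~\ref{lem:basic}(a), so Harris' inequality separates them. Furthermore, $a_i\sim_Sb_i$ implies the same relation for the $i$-th copy of $S_p$ in $S$, and the copies are independent.

Let $L=36(1+200q)^2$. Call a strand \emph{short} if the sum of $1+\deg_{S'}(u)$, over all $u\in S'$ whose region meets the strand, is at most $L$. This notion depends only on $S'$.

\begin{claim}\label{cl:short}
Every strand is short with probability at least $1/2$.
\end{claim}
\begin{proof}
Split the strand into at most nine pieces: its end vertices, and at most seven subpaths of atoms covering the inner vertices. With probability at least $1-q/48=3/4$, no inner vertex is in $S'$. Suppose this happens, and let $z$ be the last vertex of a piece in the direction of its atom. Then $z$ owns the whole piece in $S'+z$. By Lemma~\ref{lem:basic}(c), every $u\in S'$ whose region meets the piece satisfies $u=z$ or $u\sim_{S'}z$.

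By~\eqref{eq:harris} and Lemma~\ref{lem:fixed}, the sum of $1+\deg_{S'}(u)$ over all $u\in S'$ with $u=z$ or $u\sim_{S'}z$ has expectation at most
\[
(1+200q)+200q+(200q)^2=L/36.
\]
By Markov's inequality, the total over all pieces exceeds $L$ with probability at most $1/4$.
\end{proof}

We define a multigraph $H$ on $S\cup S'$. Join distinct $u,v$ by an edge if $u\sim_Sv$, or $u\sim_{S'}v$, or $u,v\in S'$ and some short strand meets both $R_{S'}(u)$ and $R_{S'}(v)$. Add a loop at every vertex, and $\lceil p(R_S(w))\rceil$ more loops at every $w\in S$. A loop contributes $1$ to the degree. Note that $\kappa(w)\leq\deg_H(w)$ for all $w\in S$.

\begin{claim}\label{cl:moment}
$\Ex\sum_{v\in S\cup S'}\deg_H(v)^q=\Oh(k/r)$.
\end{claim}
\begin{proof}
The sites of $S'$ whose regions meet a short strand induce a connected subgraph of $\Del(S')$. It has at most $L$ vertices, all of degree less than $L$ in $\Del(S')$. So short strands contribute at most $L^L$ to any degree in $H$.

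Let $x_v$ and $x'_v$ be the numbers of $u\in S\cup S'$ with $u\sim_Sv$ and with $u\sim_{S'}v$, respectively. Let $y_v$ be the sum of $p_u$ over all $u\in V$ with $u\sim_Sv$. For $v\in S$, Lemma~\ref{lem:basic}(c) shows that every $u\in R_S(v)\setminus\{v\}$ satisfies $u\sim_Sv$. Hence $p(R_S(v))\leq1+y_v$, and
\[
\deg_H(v)\leq x_v+x'_v+y_v+L^L+3.
\]
Let $\chi_v$ be the indicator of $v\in S\cup S'$. Expanding into sums over $q$-tuples and applying~\eqref{eq:harris} gives
\[
\Ex\big[\chi_v\,x_v(x_v-1)\cdots(x_v-q+1)\big]\leq2qp_v(200q)^q,\qquad \Ex\big[\chi_v\,y_v^q\big]\leq2qp_v100^q,
\]
and the first bound also holds for $x'_v$. For integers $x\geq0$ we have $x^q=\Oh(1+x(x-1)\cdots(x-q+1))$. So $\Ex[\chi_v\deg_H(v)^q]=\Oh(p_v)$, and we sum over $v$.
\end{proof}

Suppose that $x\in R_S(u)\cap R_{S'}(u')$ and $u\neq u'$. If $u$ precedes $u'$ in the list of $x$, then $u\notin S'$ and $o_{S'+u}(x)=u$, so $u\sim_{S'}u'$ by Lemma~\ref{lem:basic}(c). The other case is symmetric. Thus sites with intersecting regions are always joined in $H$, by a loop if they coincide.

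Let $\wk_j(u)$ be the number of walks of length $j$ in $H$ that start at $u$. Condition on $S$, and fix $u\in S$. For each $w\in M(u)\setminus\{u\}$, choose a strand meeting $R_S(u)$ and $R_S(w)$. This choice is independent of $S'$, so the strand is short with probability at least $1/2$. When it is short, $H$ contains a walk $u,u',w',w$, where $u'$ and $w'$ are the owners in $S'$ of a vertex of the strand in $R_S(u)$ and in $R_S(w)$, respectively. For $w=u$, the loops give such a walk. The walk can be extended by one more step in at least $\kappa(w)$ ways. Therefore
\[
c(u)\leq2\,\Ex[\wk_4(u)\mid S].
\]
Each of the three quantities $\wk_4(u)$, $\deg_S(u)\wk_4(u)$, and $\sum_{uw\in E(\Del(S))}\wk_4(w)$ is at most $\wk_6(u)$. Hence $d(u)\leq6\,\Ex[\wk_6(u)\mid S]$.

Finally, $\sum_u\wk_6(u)^2$ is the number of walks of length $12$ in $H$. This number is at most $13\sum_v\deg_H(v)^{12}$: choose a vertex $v$ of largest degree on the walk and its position, and extend in both directions. By Jensen's inequality and Claim~\ref{cl:moment},
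\[
\Ex\sum_{u\in S}d(u)^2\leq36\cdot13\cdot\Ex\sum_v\deg_H(v)^{12}=\Oh(k/r).\qedhere
\]
\end{proof}

\subsection{Ordering the terminals}

Put $h=\lceil\sqrt{(g+1)k/r}\,\rceil$. The following lemma is the main result of this section.

\begin{lemma}\label{lem:order}
There are a site set $S$ and an order of $T$ with the following property. For every proper prefix $A$ there are sets $X,X'\subseteq S$, each left by $\Oh(h)$ edges of $\Del(S)$, such that
\begin{enumerate}[(a)]
\item $|T_S(X')|=\Oh(rh)$;
\item $A\mathbin{\triangle}T_S(X)\subseteq T_S(X')$;
\item among the routes with exactly one end in $A$, all but $\Oh(h)$ have both ends in $T_S(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:sites}. Replace each edge $uw$ of $\Del(S)$ by $c(u)+c(w)$ parallel edges. The degree of $u$ is now at most $d(u)$. By Lemma~\ref{lem:layout}, we can order $S$ so that every prefix is left by $\Oh(h)$ of these edges. Order the terminals region by region accordingly.

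For a proper prefix $A$ of the terminals, there are a prefix $X$ of $S$ and the next site $u^+$ such that $T_S(X)\subseteq A\subseteq T_S(X+u^+)$. Let $B$ consist of $u^+$ and the ends of all Delaunay edges leaving $X$. Since $c(u^+)\leq d(u^+)=\Oh(h)$, we have $\sum_{u\in B}c(u)=\Oh(h)$. Put $X'=\bigcup_{u\in B}M(u)$ and $U=R_S(X')$. Then $\sum_{w\in X'}\kappa(w)=\Oh(h)$. So $X'$ is left by $\Oh(h)$ Delaunay edges, and $p(U)=\Oh(h)$. Now~(a) holds because $p_t\geq1/r$ for every terminal $t$, and~(b) holds because $u^+\in X'$.

A route with exactly one end in $A$ either has an end in $R_S(u^+)$ or uses an edge leaving $R_S(X)$. In both cases it contains a vertex owned by a site of $B$. Take a maximal strand of this route containing that vertex. The strand lies in $U$ by the definition of $M(\cdot)$. If it is the whole route, then both ends of the route are in $T_S(X')$. Otherwise, maximality implies that the strand has total $p$-value more than $1/48$. Each vertex lies on at most two routes, so this happens for at most $96\,p(U)=\Oh(h)$ routes.
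\end{proof}

\section{The algorithm}\label{sec:alg}

We assume that $k\geq3$ and that the terminals are reachable from each other. First, we replace every terminal by a new vertex, joined to it by two opposite arcs of weight $0$. Then no terminal is an inner vertex of a simple path. Next, with the arcs numbered $1,\ldots,\mu$, we replace the weight $\omega_i$ of arc $i$ by $k2^{\mu+1}\omega_i+2^i$. Now the weights are positive, and there is a unique shortest path $P_{st}$ between any distinct terminals $s$ and $t$. An optimum solution for the new weights is also optimum for the old ones, because the added terms total less than $k2^{\mu+1}$ on any $k$ simple paths.

A \emph{tour} is a directed Hamiltonian cycle on $T$, where the arc $(s,t)$ costs the weight of $P_{st}$. It suffices to find an optimum tour. We do so by combining Section~\ref{sec:vor} with two lemmas.

\begin{lemma}\label{lem:routes}
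In polynomial time one can compute a connected graph $\Gamma$ with $T\subseteq V(\Gamma)$, of maximum degree at most $4$ and Euler genus at most $g$, and a family $\Kk$ of $\Oh(k^6)$ paths in $\Gamma$ with the following property. For some optimum tour $C$, there are an atom partition over $\Kk$ and a route system that has a route from $s$ to $t$ for every arc $(s,t)$ of $C$.
\end{lemma}

For a tour $C$ and a nonempty $A\subsetneq T$, the arcs of $C$ inside $A$ form disjoint paths covering $A$, some of which may be single vertices. The \emph{state of $C$ at $A$} is the triple $(A,I,O)$, where $I$ and $O$ are the sets of first and last vertices of these paths.

\begin{lemma}\label{lem:dp}
Let $\Qq$ be a given family of triples $(A,I,O)$ with $|I|=|O|\leq\lambda$. Suppose that, for some optimum tour $C$ and some order of $T$, the states of $C$ at all nonempty proper prefixes belong to $\Qq$. Then an optimum tour can be found in time $|\Qq|2^{\Oh(\lambda)}n^{\Oh(1)}$.
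\end{lemma}

Lemma~\ref{lem:routes} is proved in Sections~\ref{sec:drawing} and~\ref{sec:atoms}, and Lemma~\ref{lem:dp} in Section~\ref{sec:dp}.

\subsection{Constructing a canonical drawing}\label{sec:drawing}

Thicken the embedding of $G$, so that vertices become discs and arcs become bands. In each band, give parallel lanes, in any order, to the paths $P_{st}$ that use it. In the disc of a nonterminal vertex, join the two lanes of each path by a chord, with no three chords through one point. In the disc of a terminal, join all lanes radially to the center. Each $P_{st}$ is now followed by a simple curve $\gamma_{st}$, and the number of crossings is polynomial.

A \emph{stretch} of two of the paths is a connected component of their intersection. It is a common directed subpath, possibly a single vertex. Suppose two curves cross in two discs of one stretch. Then we exchange their lanes in all bands between these discs. This amounts to swapping the two subcurves between the crossings, smoothing both crossings away, and straightening the chords. So the total number of crossings decreases. After polynomially many steps, any two curves cross at most once in each stretch. We fix this drawing.

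\begin{claim}\label{cl:min}
Let $s\neq s'$ and $t\neq t'$. Any two curves that follow $P_{st}$ and $P_{s't'}$ through the discs and bands cross at least as many times as $\gamma_{st}$ and $\gamma_{s't'}$.
\end{claim}
\begin{proof}
A stretch containing a terminal consists of that terminal alone, and our curves do not cross there. For any other stretch, the union of its discs and bands is a topological disc. The two paths enter and leave it through four distinct band ends. Two curves following the paths cross an odd number of times in this disc if and only if these ends alternate on its boundary. Our curves cross once if the ends alternate, and not at all otherwise.
\end{proof}

The \emph{legs} of a tour are the curves $\gamma_{st}$ for its arcs $(s,t)$. Let $C$ be an optimum tour whose legs have the fewest crossings, and let $W$ be the closed curve formed by these legs.

\begin{claim}\label{cl:cactus}
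No two self-crossings $x,y$ of $W$ are visited in the cyclic order $x,y,x,y$.
\end{claim}
\begin{proof}
Otherwise write $W=W_1W_2W_3W_4$, where $W_1,W_3$ lead from $x$ to $y$ and $W_2,W_4$ lead from $y$ to $x$. The closed curve $W_1W_4W_3W_2$ turns at both $x$ and $y$, so a small perturbation removes these two crossings. The new curve follows a closed walk of optimum weight that visits each terminal once. Its order of terminals is therefore an optimum tour $C'$, and between consecutive terminals $s,t$ it follows the unique shortest path $P_{st}$. By Claim~\ref{cl:min}, the legs of $C'$ have fewer crossings than the legs of $C$, a contradiction.
\end{proof}

\subsection{Atoms and routes of an optimum tour}\label{sec:atoms}

Let $\Gamma$ be the graph formed by all $k(k-1)$ curves, with a vertex at every crossing and at every terminal. We then expand each terminal $t$ into a path $Z_t$ with one vertex for each incident curve, in their cyclic order, and we identify $t$ with the first vertex of $Z_t$. The graph is connected, has maximum degree at most $4$, and embeds in the same surface as $G$.

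The crossings on $\gamma_{st}$ form a (possibly empty) path $L_{st}$ in $\Gamma$. The family $\Kk$ consists of the paths $Z_t$ and of the subpaths of all $L_{st}$ that
\begin{itemize}
\item start at the first vertex of $L_{st}$, or just after its last crossing with some other curve; and
\item end at the last vertex of $L_{st}$, or just before its first crossing with some other curve.
\end{itemize}
Thus $|\Kk|=\Oh(k^6)$, and neither $\Gamma$ nor $\Kk$ depends on $C$.

Represent $W$ by a circle divided into $k$ arcs, one for each leg, and represent each self-crossing by a chord. By Claim~\ref{cl:cactus} the chords do not cross. So the graph of crossing pairs of legs is outerplanar, and we can order the legs so that each of them crosses at most two earlier ones.

Let $L$ and $L'$ be crossing legs, and let $a$ and $b$ be their first and last crossings along $L$, possibly equal. Call the segments of $L$ and of $L'$ between $a$ and $b$, ends included, the \emph{contact segments} of this pair. On the circle, these two segments bound the part of the disc between the chords $a$ and $b$. No chord has both ends on one leg, because legs are simple. Hence every self-crossing of $W$ on a contact segment is a crossing of $L$ with $L'$. In particular, the contact segments on any one leg are pairwise disjoint.

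For each leg $\gamma_{st}$, delete from $L_{st}$ its contact segments with earlier legs. At most three subpaths remain, and they belong to $\Kk$. These subpaths are disjoint for different legs, since a common vertex of two legs is deleted from the later one. As atoms we take these subpaths, the paths $Z_t$, and all remaining vertices as singletons.

The route of the leg $L=\gamma_{st}$ goes from $s$ along $Z_s$, then along $L_{st}$, and then along $Z_t$ to $t$, with one change. In place of its contact segment with an earlier leg $L'$, it uses the corresponding contact segment on $L'$. That segment lies within one atom of $L'$, since it is disjoint from the other contact segments on $L'$. So the route is a path made of at most $2+3+2=7$ subpaths of atoms. A vertex in an atom of $L'$ lies on the route of $L'$ and on at most one other route. A vertex of $Z_t$ also lies on at most two routes. This proves Lemma~\ref{lem:routes}.

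\subsection{Dynamic programming algorithm}\label{sec:dp}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
A \emph{partial solution} for $(A,I,O)$ is a family of disjoint directed paths covering $A$, with first vertices $I$ and last vertices $O$. It defines a perfect matching on the disjoint union of $I$ and $O$. We keep a table of partial solutions for every triple in $\Qq$, and we process the triples by increasing $|A|$. For $|A|=1$ we start with the one-vertex path.

To process a triple, first reduce its table by Theorem~\ref{thm:rank}. Then extend each remaining partial solution in all ways by a terminal $t\notin A$, at most one arc from $O$ to $t$, and at most one arc from $t$ to $I$. If the result has no cycle and its triple belongs to $\Qq$, insert it into the table of that triple. If the result is a tour, record it. We return the cheapest recorded tour. The running time is as claimed.

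For correctness, let $A_j$ be the prefix of size $j$, and let $C_j$ be the set of arcs of $C$ inside $A_j$. We show by induction on $j<k$ that the reduced table for the state of $C$ at $A_j$ contains a partial solution $P$ such that $P$ costs no more than $C_j$ and $P\cup(C\setminus C_j)$ is a tour. This is clear for $j=1$.

Given such a $P$ for $j<k-1$, adding $C_{j+1}\setminus C_j$ is one of our extensions. It produces a suitable partial solution for $j+1$. The arcs of $C\setminus C_{j+1}$ form paths from the last vertices of this state to its first vertices, and so they define a perfect matching. A partial solution forms a tour with these arcs exactly when the union of the two matchings is connected. Hence the reduction keeps a suitable partial solution. For $j=k-1$, the same extension records an optimum tour.
\end{proof}

\subsection{Wrap up}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
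Let $r=\lceil\log k\rceil$. If $g>k/r$, then $k<\sqrt{gkr}$, and the Bellman--Held--Karp algorithm is fast enough. Otherwise compute $\Gamma$ and $\Kk$ by Lemma~\ref{lem:routes}, and choose a rooted spanning tree of $\Gamma$. Let $h=\lceil\sqrt{(g+1)k/r}\,\rceil$, and let $\alpha$ be a sufficiently large absolute integer constant. Compute $\Ff=\Ff_{\alpha h}$ by Lemma~\ref{lem:enum}.

Go through all $F,U\in\Ff$ with $|U|\leq\alpha rh$ and all $Y\subseteq T$ with $|Y|\leq\alpha h$. Put into $\Qq$ all triples $(A,I,O)$ with
\[
A\mathbin{\triangle}F\subseteq U,\qquad I,O\subseteq A\cap(U\cup Y),\qquad |I|=|O|\geq1.
\]
Then $|\Qq|=k^{\Oh(h)}2^{\Oh(rh)}$, and $|I|=\Oh(rh)$ in every triple.

Apply Lemma~\ref{lem:order} to the atoms and routes of the tour $C$ from Lemma~\ref{lem:routes}. For a nonempty proper prefix $A$, take $F=T_S(X)$ and $U=T_S(X')$, and let $Y$ consist of the ends of the exceptional routes in Lemma~\ref{lem:order}(c). In the state $(A,I,O)$ of $C$, every vertex of $I\cup O$ is an end of a route with exactly one end in $A$. So this state belongs to $\Qq$. By Lemma~\ref{lem:dp}, we find an optimum tour in time
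\[
k^{\Oh(h)}2^{\Oh(rh)}n^{\Oh(1)}=2^{\Oh(\sqrt{(g+1)k\log k})}n^{\Oh(1)}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. Let $(\mathbf{H},\mathbf{y},w)$ be an instance of \sd{}. After Gaussian elimination we may assume that $1\leq m\leq N$, and clearly also that $N\geq2$ and $0\leq w\leq N$.

Let $\ell=\lfloor\log N\rfloor$ and $D=2^\ell\leq N$. Pad $\mathbf{H}$ with zero columns and split its columns into $J=\lceil N/\ell\rceil$ blocks of size $\ell$. Number the assignments to a block by $s\in[D]$. Let $f_j(s)\in\mathbb{F}_2^m$ be the syndrome and $w_j(s)$ the number of ones of assignment $s$ in block $j$. We have to decide whether there are $s_1,\ldots,s_J$ with
\[
\sum_jf_j(s_j)=\mathbf{y}\qquad\text{and}\qquad\sum_jw_j(s_j)\leq w.
\]

The idea is that $\Oh(m)$ parallel paths carry the partial syndrome from left to right. At block $j$, all of them are displaced by $s_j$ positions and then moved back. Thus each path learns $\log D$ bits, although it spends only $\Oh(1)$ terminals on the block.

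Call a closed walk \emph{tidy} if it visits every terminal exactly once. We first analyze tidy walks and enforce tidiness at the end. Arcs have weight $0$ unless stated otherwise.

\subsection{Gadgets}

\paragraph*{Switches.}
As in the classical hardness proofs for directed Hamiltonicity, a \emph{switch} is a path on three terminals with arcs in both directions. We draw it vertically. Its top end has \emph{level} $0$ and its bottom end has level $1$. The middle terminal gets no other arcs. A tidy walk passes through a switch once, entering at some level $x$ and leaving at level $1-x$.

\paragraph*{Registers.}
Let $e=(0,1,0,1)$ and $e'=(0,1,1,0)$. A \emph{register} consists of four horizontal \emph{chains}, one below another. Chain $a$ has a left part of $2-e'_a$ switches, followed by a right part of $2-e_a$ switches. Consecutive switches of a chain are joined by two rightward arcs, one at each level. The two arcs between the parts are the \emph{middle arcs}. For $a\in[3]$, we subdivide the lower middle arc of chain $a$ and the upper middle arc of chain $a+1$ by one common terminal. The register is planar. Other arcs will enter only the first switch of a chain and leave only its last switch.

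A tidy walk enters each common terminal exactly once, so it leaves all four left parts at the same level. For the same reason it enters all four right parts at the same level. These two levels agree, since each is $0$ exactly when the top middle arc is used. We call this level $v$ the \emph{value} of the register. Chain $a$ is then entered at level $v\oplus e'_a$ and left at level $v\oplus e_a$. Both values can be realized by four paths, one along each chain.

\paragraph*{Dials.}
A \emph{dial} with cost function $\theta\colon[D]\to\mathbb{Z}_{\geq0}$ has a vertical stack of $D$ switches, a nonterminal $\tau$ on its right, and a nonterminal $\sigma$ on its left. Let $a_l^x$ be the end of switch $l$ at level $x$. The arcs are
\begin{itemize}
\item $\tau\to a_1^0$, and $a_l^1\to a_{l+1}^0$ for $l<D$;
\item $\tau\to a_l^1$ and $a_l^0\to\sigma$ for $l\geq2$;
\item $a_l^1\to\sigma$ for all $l$, with weight $\theta(D-l+1)$.
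\end{itemize}
A tidy walk traverses the first switch downwards. It can traverse a later switch downwards only by coming from the previous one. So, for some $l\in[D]$, one pass goes down through the first $l$ switches, and each remaining switch is traversed upwards by a separate pass. In other words, the walk makes $s=D-l+1$ passes from $\tau$ to $\sigma$ and pays $\theta(s)$. Every $s\in[D]$ is possible.

\paragraph*{Ladders.}
An $a\times b$ integer matrix $C$ is \emph{Monge} if $C_{\alpha,\beta}+C_{\alpha+1,\beta+1}\leq C_{\alpha,\beta+1}+C_{\alpha+1,\beta}$ for all $\alpha<a$ and $\beta<b$. By the usual exchange argument, the cheapest bijection between a multiset of rows and a multiset of columns is then the order-preserving one.

Such a matrix is realized by a planar grid in a standard way. Let $\Delta=2\max|C_{\alpha,\beta}|$. The \emph{ladder} of $C$ has $a$ sources, $b$ sinks, nonterminals $(\alpha,\beta)\in[a]\times[b]$, and the following arcs:
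\begin{itemize}
\item from source $\alpha$ to $(\alpha,b)$, with weight $\alpha\Delta$;
\item from $(\alpha,\beta)$ to $(\alpha,\beta-1)$, with weight $0$;
\item from $(\alpha,\beta)$ to $(\alpha+1,\beta)$, with weight $C_{\alpha,\beta}-C_{\alpha+1,\beta}+\Delta$;
\item from $(a,\beta)$ to sink $\beta$, with weight $C_{a,\beta}+\Delta$.
\end{itemize}
The weights of the third kind are nondecreasing in $\beta$. So a shortest path from source $\alpha$ to sink $\beta$ takes all arcs of this kind in column $\beta$, and its weight is $C_{\alpha,\beta}+(a+1)\Delta$. The ladder can be drawn with the sources on its left and the sinks on its right, both in increasing order from top to bottom.

\subsection{The construction}

Place columns $C_0,\ldots,C_J$ from left to right. Each column is a stack of $m$ registers, one for each row of $\mathbf{H}$. Number the $M=4m$ chains of a column from the top, and give level $x$ of chain $i$ the \emph{position} $2i+x$.

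Place a nonterminal \emph{hub} in the outer face. Add arcs from the hub to the chains of $C_0$, at the entry levels corresponding to the value $0$. Add arcs from the chains of $C_J$ to the hub, at the exit levels corresponding to the values in $\mathbf{y}$.

Between $C_{j-1}$ and $C_j$, place a stack of $M+D$ switches, where level $y$ of switch $l$ has position $2l+y$. Above this stack place a dial, with vertices $\sigma_j$ and $\tau_j$. Connect the stack by two ladders.
\begin{itemize}
\item The sources of the \emph{left ladder} are $\sigma_j$ at position $1$, the exits of the chains of $C_{j-1}$, and the hub at position $2M+2$. Its sinks are the ends of the $M+D$ switches.
\item The sources of the \emph{right ladder} are the ends of the $M+D$ switches. Its sinks are $\tau_j$ at position $1$, the entries of the chains of $C_j$, and the hub at position $2M+2$.
\end{itemize}
Finally, add a two-arc path from the hub to $\tau_j$ and another one back, each through a new terminal. All neighbors of the hub are reached through the outer face, so the graph is planar. It has $k=\Oh(J(m+D))=\Oh(N^2/\log N)$ terminals.

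It remains to choose the weights. Suppose that chain $i$ is the $a$-th chain of its register, and that this register belongs to row $z$ of $\mathbf{H}$. We say that chain $i$ is \emph{armed} for $(j,s)$ if $f_j(s)_z=1\oplus e_a\oplus e'_a$. Since $e\oplus e'=(0,0,1,1)$, every register has two armed chains. For $i\in[M]$, $s\in[D]$, and $x\in\{0,1\}$, put
\[
\varepsilon_j\big(2i+x,\;2(i+s)+1-x\big)=1\quad\text{if chain $i$ is not armed for $(j,s)$},
\]
and let $\varepsilon_j$ be $0$ elsewhere. Let $K=N+1$. With rows and columns indexed by positions, the left ladder has the matrix $K((\alpha-\beta)^2-\varepsilon_j(\alpha,\beta))$, and the right ladder has the matrix $K(\alpha-\beta)^2$. Both are Monge: for $(\alpha-\beta)^2$ the inequality holds with slack $2$, and $\varepsilon_j$ uses up at most $2$. The cost functions of the dials are chosen below.

\subsection{Correctness}

Consider a tidy walk and a block $j$, and let $s=s_j$ be the number of passes through the dial. The left ladder is traversed $M+D$ times, once for each switch of the stack. Of these passes, $s$ start at $\sigma_j$, one starts at each chain, and so $D-s$ start at the hub. The two terminals next to $\tau_j$ are visited once each, so exactly $s$ passes through the right ladder end at $\tau_j$. Again one pass ends at each chain, and $D-s$ end at the hub.

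Both ladders are cheapest when their passes are matched in order and follow shortest paths. We compute the weight in this case, omitting the factor $K$ and the constants $(a+1)\Delta$, whose total is fixed.

The first $s$ switches are entered from position $1$ and left towards position $1$. The same holds for the last $D-s$ switches and position $2M+2$. The cost of these passes does not depend on the directions in which the switches are traversed, so it is a function of $s$ alone.

Chain $i$ is matched to switch $i+s$ in both ladders. Suppose the walk leaves chain $i$ of $C_{j-1}$ at level $x_i$, enters the switch at level $y_i$, and enters chain $i$ of $C_j$ at level $x'_i$. The two passes cost
\begin{align*}
&(2s+y_i-x_i)^2-[\,i\text{ is not armed and }x_i\neq y_i\,]+(2s+1-y_i-x'_i)^2\\
&\qquad=8s^2+4s(1-x_i-x'_i)+[\,i\text{ is armed and }x_i\neq y_i\,]+[\,y_i=x'_i\,],
\end{align*}
where brackets denote indicators. We call the last two terms \emph{penalties}. Over the four chains of a register, both the $x_i$ and the $x'_i$ sum to $2$, so the terms $4s(1-x_i-x'_i)$ cancel. The two ladders therefore cost $\Phi(s)$ plus the penalties, where $\Phi$ is an explicit function of $s$ only. We give the $j$-th dial the cost function
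\[
\theta_j(s)=K\big(\max\Phi-\Phi(s)\big)+w_j(s).
\]
It follows that, for an explicit number $W_0$, every tidy walk has weight at least
\begin{equation}\label{eq:total}
W_0+\sum_jw_j(s_j)+K\cdot(\text{number of penalties}),
\end{equation}
with equality if all ladders are used in the cheapest way.

A chain that is not armed avoids penalties by taking $y_i=1-x'_i$. An armed chain can avoid them if and only if $x'_i=1-x_i$. Let $v$ and $v'$ be the values of its registers in $C_{j-1}$ and $C_j$. Then $x_i=v\oplus e_a$ and $x'_i=v'\oplus e'_a$, so the condition reads $v'=v\oplus f_j(s)_z$. Thus all penalties in block $j$ can be avoided exactly when the vector of values in $C_j$ is the vector of values in $C_{j-1}$ plus $f_j(s_j)$.

Suppose a tidy walk has weight at most $W_0+w$. Since $K>w$, it has no penalties by~\eqref{eq:total}. The values are $0$ in $C_0$ and $\mathbf{y}$ in $C_J$. Hence $\sum_jf_j(s_j)=\mathbf{y}$ and $\sum_jw_j(s_j)\leq w$.

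Conversely, given such $s_1,\ldots,s_J$, set the dials accordingly and let the registers hold the partial syndromes. Choose the levels $y_i$ without penalties, and use the ladders in the cheapest way. The chosen arcs form a multigraph with equal in- and out-degrees, in which each terminal has in-degree $1$. This multigraph is connected, because it is a union of closed walks that each pass through the hub or through some $\tau_j$, and every $\tau_j$ is joined to the hub. Its Euler tour is a tidy walk of weight at most $W_0+w$.

Finally, add $\Lambda=W_0+w+1$ to the weight of every arc entering a terminal. A closed walk through all terminals of weight at most $k\Lambda+W_0+w$ must be tidy. So such a walk exists if and only if $(\mathbf{H},\mathbf{y},w)$ is a yes-instance. The size of the graph and all weights are polynomial in $N$, and $\sqrt{k\log k}=\Oh(N)$. This completes the proof of Theorem~\ref{thm:lb}.

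\end{document}
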